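\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem 1.1 (precise statement)}
\newtheorem*{thmB}{Theorem 1.2 (precise statement)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\w}{\mathbf w}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\del}{\partial}
\newcommand{\Ntrop}{N^{\mathrm{trop}}}
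\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dt}{DT}

\title[Graph integrals, contours and curves]{Graph integrals, colliding contours\\ and tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filippini, Garcia-Fernandez and Stoppa attached irregular connections $\nabla(Z)$ on $\PP^1$ to stability data and determined their behaviour under $Z\mapsto RZ$. For $R\to\infty$ the graph integrals in the flat sections compute tropical invariants, and for $R\to0$ the connections converge to those of Bridgeland and Toledano Laredo. We give short, self-contained proofs of these results. In the first limit we move all the integration contours at once, so that their trajectories are the tropical curves to be counted. The multiplicities then come from bilinearity, and no wall-crossing formula is needed. The second limit follows from the Schwarz lemma, which also gives a rate of convergence.
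\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wall-crossing for Donaldson-Thomas invariants has two well known geometric descriptions. Bridgeland and Toledano Laredo \cite{BT1} view it as isomonodromy for connections
\[
\nabla^{BTL}(Z)=d-\Big(\frac{Z}{t^2}+\frac{f(Z)}{t}\Big)dt
\]
on $\PP^1$, where $Z$ is the central charge and $f(Z)$ is Joyce's generating function \cite{J}. Gross, Pandharipande and Siebert \cite{GPS} express it through counts $\Ntrop(\w)$ of rational tropical curves in $\R^2$.

Filippini, Garcia-Fernandez and Stoppa \cite{FGS} showed that both descriptions are limits of one family of connections $\nabla(RZ)$, $R>0$, modelled on the work of Gaiotto, Moore and Neitzke \cite{GMN}. The connection $\nabla(Z)$ is defined by its flat sections,
\begin{equation}\label{X}
X(z,Z)e_\mu=e_\mu\exp_*\Big(z^{-1}Z(\mu)+z\bar Z(\mu)+\big\bra\mu,\sum_TW_TG_T(z,Z)\big\ket\Big).
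\end{equation}
The sum runs over rooted trees decorated by the charge lattice $\Gamma$, the $W_T$ are combinatorial weights and the $G_T$ are iterated integrals along rays. The purpose of this paper is to give simpler proofs of the three main results of \cite{FGS}, Theorems 1.1, 1.2 and 4.2 there. We start from the definition \eqref{X} and use only elementary complex analysis.

\medskip
\noindent\textbf{Conformal limit (Theorem \ref{thm:limit}).} Put $z=Rt$. After a constant gauge transformation, $\nabla(RZ)$ tends to $\nabla^{BTL}(-Z)$ as $R\to0$. The proof in \cite{FGS} derives a second integral equation, solves it by a second tree expansion, passes to the limit tree by tree, and repeats the analysis for the scaling $z=t/R$. We observe instead that the flat sections for $R$ and $R/2$ have the same jumps. Their ratio is therefore entire. It equals $1$ at the origin and is bounded by a power of $|\log R|$ on the disc of radius $R^{-2}$. The Schwarz lemma gives convergence, with error $O(R^2|\log R|^N)$.

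\medskip
\noindent\textbf{Tropical limit (Theorems \ref{thm:trop1} and \ref{thm:trop2}).} Let $\Gamma=\Z\gamma\oplus\Z\eta$ with $\bra\gamma,\eta\ket=\kappa>0$. A wall separates the chamber $U^+$, where the spectrum consists of $\gamma$ and $\eta$, from a chamber $U^-$. The decorations of a tree $T$ contributing to \eqref{X} in $U^+$ form a tropical degree $\w=\deg(T)$. Let $\beta$ be their sum. Here are the two results for primitive $\beta$. The precise statements, for all $\beta$, are in Sections \ref{sec:expansion} and \ref{sec:count}.

\begin{theorem}\label{thm:trop1}
Across the wall, $G_T(z^*,RZ)$ turns into a finite sum $\sum\pm G_{T'}(z^*,RZ)$. The terms of leading order for $R\to\infty$ are exactly those in which $T'$ has one vertex. They are indexed by trivalent rational tropical curves $C$ of degree $\deg(T)$, and carry explicit signs $\eps(T,C)$.
\end{theorem}

\begin{theorem}\label{thm:trop2}
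There is an explicit factor $c_\w\in\Gamma\otimes\Q$ such that
\[
\sum_{\deg(T)=\w}W_T\sum_C\eps(T,C)=c_\w\,\Ntrop(\w).
\]
\end{theorem}

In \cite{FGS}, and in the earlier paper \cite{FSt}, the contours are moved one after another, which produces combinatorial types of curves. Theorem \ref{thm:trop2} is then obtained indirectly. One proves that flat sections are continuous across walls, deduces a formula for the Donaldson-Thomas invariants in $U^-$, refines it by means of a larger lattice and a formal parameter, and applies \cite[Theorem 2.8]{GPS}.

We avoid all of these steps. Fix the general lines used to define $\Ntrop(\w)$, one for each vertex of $T$, and regard them as the trajectories of particles. Let each particle steer the contour of its vertex. When two adjacent contours cross, a residue term appears in which the two particles have stuck together. The trajectories leading to a single particle are exactly the curves counted by $\Ntrop(\w)$. A tree produces a given curve when it has one edge joining the two clusters $I,J$ of each collision. Summing over that edge gives
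\[
\sum_{i\in I,\,j\in J}\bra\alpha_i,\alpha_j\ket=\Big\bra\sum_{i\in I}\alpha_i,\sum_{j\in J}\alpha_j\Big\ket,
\]
which is $\pm\kappa$ times the tropical multiplicity of the collision.

\medskip
\noindent\textbf{Comparison of statements.} Two constants printed in \cite{FGS} have to be corrected. For trees with $n$ vertices the power of $\kappa$ in $c_\w$ is $\kappa^{n-1}$ rather than $\kappa^n$, since $W_T$ has one factor $\kappa$ for each edge. The prefactor in the asymptotics of a single-vertex integral has order $R^{-1/2}$ rather than $R^{-1}$.

The tropical results are proved in \cite{FGS} for primitive $\beta$. Our expansion and our counting formula hold for every $\beta$, provided that in the second one averages over the ways of assigning lines to vertices. The characterisation of single-vertex terms by their asymptotics does require primitivity (Example \ref{ex:nonprim}).

\medskip
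\noindent\textbf{Earlier work.} The tree expansion comes from \cite[Appendix C]{GMN}. The rule that a crossing of contours contracts an edge is used in \cite{St,FSt,FGS}. Generating tropical curves by collisions of general lines is the method of \cite[Sections 1.4 and 2]{GPS}, and is close to the perturbed attractor flow trees of \cite{AB}. We apply it to the contours themselves. Sums over labelled trees weighted by pairings are familiar from \cite{JS} and \cite{AP}. In the latter paper the jumps of similar graph integrals are shown to cancel those of a sum over flow trees. Tropical curves are extracted from a different class of tree integrals in \cite{LMY}.

The conformal limit is discussed in \cite{Ga}, and in the language of CV-structures in \cite{BSt}. Taking the ratio of two solutions with equal jumps is a standard device for Riemann-Hilbert problems \cite{FIKN}, and \cite{FGS} uses it to prove uniqueness statements. Here we use it quantitatively.

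\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:data} fixes notation and proves the one lemma on contours that we need. Section \ref{sec:conn} derives from it the basic properties of \eqref{X}. Section \ref{sec:limit} treats $R\to0$. Section \ref{sec:trop} treats $R\to\infty$ and depends only on Section \ref{sec:data}.

\section{Stability data and graph integrals}\label{sec:data}

\subsection{Positive stability data}
Let $\Gamma$ be a lattice with an integral skew-symmetric form $\bra-,-\ket$. Let $\Gamma_{\geq0}$ be the set of lattice points in a strictly convex rational polyhedral cone. The vector space with basis $e_\alpha$, $\alpha\in\Gamma_{\geq0}$, is a Poisson algebra, with
\[
e_\alpha e_\mu=e_{\alpha+\mu},\qquad[e_\alpha,e_\mu]=\bra\alpha,\mu\ket e_{\alpha+\mu}.
\]
Let $\m$ be the ideal spanned by the $e_\alpha$ with $\alpha\ne0$. The quotient $\g_{\leq k}$ by $\m^{k+1}$ is finite-dimensional, and $\widehat\g=\varprojlim\g_{\leq k}$. Analytic statements about $\widehat\g$ are understood in each $\g_{\leq k}$. Automorphisms, derivations and the exponential $\exp_*$ refer to the commutative product. An element $Z\in\Hom(\Gamma,\C)$ acts as the derivation $e_\alpha\mapsto Z(\alpha)e_\alpha$, and so does its complex conjugate $\bar Z$.

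\emph{Positive stability data} consist of such a $Z$ and numbers $\dt(\alpha)\in\Q$ for $\alpha\in\Gamma_{\geq0}\setminus\{0\}$. Of the support property we only need that $Z(\alpha)\neq0$ when $\dt(\alpha)\ne0$. Such a charge $\alpha$ and its ray $\ell_\alpha(Z)=-\R_{>0}Z(\alpha)$ are called \emph{active}. The data are \emph{generic} if $\bra\alpha,\alpha'\ket=0$ for all active $\alpha,\alpha'$ with the same ray. In that case an active ray $\ell$ carries the automorphism
\begin{equation}\label{S}
S_\ell=\exp\ad\Big(\sum_{\ell_\alpha=\ell}\dt(\alpha)e_\alpha\Big)\colon\ e_\mu\mapsto e_\mu\exp_*\Big(\sum_{\ell_\alpha=\ell}\dt(\alpha)\bra\alpha,\mu\ket e_\alpha\Big).
\end{equation}
The rescaling $Z\mapsto RZ$ changes neither the rays nor the $S_\ell$.

\subsection{Graph integrals}
Let $T$ be a rooted tree with vertices $v$ decorated by charges $\alpha_v$ such that $Z(\alpha_v)\ne0$. Edges $p\to v$ point away from the root, and $p=p(v)$ is the parent of $v$. The weight of $T$ is
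\begin{equation}\label{W}
W_T=\frac{\alpha_{\mathrm{root}}}{|\Aut(T)|}\prod_v\dt(\alpha_v)\prod_{p\to v}\bra\alpha_p,\alpha_v\ket\in\Gamma\otimes\Q.
\end{equation}
Put
\[
\rho(z,z')=\frac1{4\pi i}\,\frac{z'+z}{z'-z},\qquad X^0_\alpha(z)=e^{Z(\alpha)/z+z\bar Z(\alpha)}e_\alpha,
\]
so that $X^0_\alpha X^0_{\alpha'}=X^0_{\alpha+\alpha'}$. Fix $z\in\C^*$. A \emph{contour} $\lambda$ is a choice of a ray $\lambda_v$, oriented from $0$ to $\infty$, for each vertex. When $v$ is the root we set $z_{p(v)}=z$ and $\lambda_{p(v)}=\R_{>0}z$. The contour is \emph{admissible} if, for all $v$, the angle between $\lambda_v$ and $\ell_{\alpha_v}(Z)$ is less than $\pi/2$ and $\lambda_v\ne\lambda_{p(v)}$. We then define
\[
I_T(z,Z;\lambda)=\int_{\prod_v\lambda_v}\ \prod_v\rho(z_{p(v)},z_v)\,X^0_{\alpha_v}(z_v)\frac{dz_v}{z_v}.
\]
This is a multiple of $e_\beta$, where $\beta=\sum_v\alpha_v$, and in estimates we identify it with its coefficient.

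Suppose that each $\lambda_v$ makes an angle at most $\psi<\pi/2$ with $\ell_{\alpha_v}(Z)$ and at least $\delta>0$ with $\lambda_{p(v)}$. Then $|z_v-z_{p(v)}|\geq(|z_v|+|z_{p(v)}|)\sin(\delta/2)$. So the integral converges absolutely, and
\begin{equation}\label{bound}
|I_T(z,Z;\lambda)|\leq\prod_v\frac{K\big(|Z(\alpha_v)|\cos\psi\big)}{4\pi\sin(\delta/2)},\qquad K(c)=\int_\R e^{-2c\cosh u}du.
\end{equation}
We have $K(c)\leq\sqrt{\pi/c}\,e^{-2c}$ for all $c>0$, and $K(c)=O(|\log c|)$ as $c\to0$.

The \emph{graph integral} $G_T(z,Z)$ is $I_T$ for the contour $\lambda_v=\ell_{\alpha_v}(Z)$. If two adjacent vertices have the same ray, $G_T$ means a boundary value: one specifies which of the two rays lies on which side of the other, and takes the limit of admissible contours. The same convention is used in \cite[Section 5.2]{FGS}.

\begin{remark}
The integrals and weights are those of \cite{FGS}. The signs in \eqref{X} and \eqref{S} are chosen to agree with these weights and with the convention of \cite{BT1} for Stokes factors. In \cite{FGS} the stability data are written $-\dt(\alpha)e_\alpha$. Sections \ref{sec:conn} and \ref{sec:limit} allow arbitrary $\dt$, so they cover either choice.
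\end{remark}

\subsection{Moving the contours}

\begin{lem}\label{lem:move}
\emph{(i)} $I_T$ is constant along any continuous path of admissible contours.

\emph{(ii)} Let $p\to v$ be an edge. Suppose $\lambda'$ is obtained from an admissible $\lambda$ by turning $\lambda_v$ counterclockwise across $\lambda_p$, and that this crossing is the only violation of admissibility on the way. Then
\[
I_T(z,Z;\lambda)=I_T(z,Z;\lambda')+I_{T'}(z,Z;\lambda),
\]
where $T'$ is obtained by contracting $p\to v$ to a vertex with decoration $\alpha_p+\alpha_v$ and ray $\lambda_p$.
\end{lem}

\begin{proof}
Turn one ray $\lambda_v$, and use Fubini's theorem to integrate first in $z_v$. The integrand is meromorphic in $z_v\in\C^*$, with poles only at the variables of the parent and the children of $v$. It decays exponentially at $0$ and $\infty$ in the sector swept out. If no pole is crossed the integral is unchanged. This proves (i), since admissibility is an open condition and a small deformation can be made one ray at a time.

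In (ii), $\lambda_v-\lambda'_v$ is the positively oriented boundary of a sector containing the single pole $z_v=z_p$. There $\rho(z_p,z_v)dz_v/z_v$ has residue $1/2\pi i$. So the difference of the two integrals is obtained by deleting this factor and setting $z_v=z_p$ in the others. As $X^0_{\alpha_p}X^0_{\alpha_v}=X^0_{\alpha_p+\alpha_v}$, the result is $I_{T'}$.
\end{proof}

\section{The connections $\nabla(Z)$ and their flat sections}\label{sec:conn}

In this section and the next we fix generic positive stability data and work in a fixed $\g_{\leq k}$, with an arbitrary norm. Only finitely many charges, rays and trees matter. By genericity, adjacent vertices of a tree with $W_T\ne0$ have distinct rays. For $z$ off the active rays put
\[
\sigma(z)=\sum_TW_TG_T(z,Z),\qquad Y(z,Z)e_\mu=e_\mu\exp_*\bra\mu,\sigma(z)\ket.
\]
The map $Y$ is multiplicative and induces the identity on each $\m^j/\m^{j+1}$, so it is a unipotent automorphism. Formula \eqref{X} reads $X=Ye^{Z/z+z\bar Z}$, and by definition
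\[
\nabla(Z)=d-(\del_zX)X^{-1}dz.
\]
For $0<R\leq1$ we write $M(R)$ for any quantity of the form $C(1+|\log R|)^N$, where $C$ and $N$ do not depend on $R$ or $z$ and may change from line to line.

\begin{lem}\label{lem:RH}
\emph{(i)} We have $\|Y(z,RZ)^{\pm1}\|\leq M(R)$ for all $z$.

\emph{(ii)} $Y(z,Z)$ has limits as $z\to0$ and as $z\to\infty$, and $z\del_zY$ is bounded.

\emph{(iii)} $X$ continues analytically across each active ray $\ell$ from either side. The continuations from the clockwise and counterclockwise sides satisfy $X_{\mathrm{cw}}=X_{\mathrm{ccw}}S_\ell$.
\end{lem}

\begin{proof}
The entries of $Y^{\pm1}$ are polynomials in finitely many $G_T$, so it suffices to prove the analogues of (i) and (ii) for $G_T$. Number the $n$ vertices so that their rays are $e^{i\theta_j}\R_{>0}z$ with $0<\theta_1\leq\dots\leq\theta_n<2\pi$. Move each $\theta_j$ linearly to
\[
\frac78\,\theta_j+\frac18\cdot\frac{2\pi j}{n+1}.
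\]
By Lemma \ref{lem:move}(i) the integral does not change. Now \eqref{bound} applies with $\psi=\pi/4$ and $\delta=\pi/(4n+4)$, whatever the position of $z$. This proves (i).

The new contour also computes $G_T$ at points near $z$. On it the kernel of the root satisfies, uniformly,
\[
z\del_z\rho(z,z')=O(1),\qquad\rho(z,z')-\tfrac1{4\pi i}=O(|z/z'|),\qquad\rho(z,z')+\tfrac1{4\pi i}=O(|z'/z|).
\]
The factors $|z'|^{\pm1}$ are absorbed by the exponential. So $z\del_zG_T$ is bounded, and at $0$ and $\infty$ the function $G_T$ tends to the integral with root kernel $\pm1/4\pi i$. That integral is also unchanged by the deformation, so the limits do not depend on the direction of $z$. This proves (ii).

If the root of $T$ is decorated by $\alpha$, and removing it leaves $m_j$ copies of pairwise distinct trees $T_j$, then $W_T=\dt(\alpha)\,\alpha\prod_j\bra\alpha,W_{T_j}\ket^{m_j}/m_j!$. Summing over $T$ gives the integral equation of \cite{GMN},
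\[
\sigma(z)=\sum_\alpha\dt(\alpha)\,\alpha\int_{\ell_\alpha}\rho(z,z')\,X(z')e_\alpha\,\frac{dz'}{z'}.
\]
By genericity, trees whose root has ray $\ell_\alpha$ do not contribute to $\bra\alpha,\sigma\ket$. Hence $X(z')e_\alpha$ is holomorphic near $\ell_\alpha$. By indenting the path, $\sigma$ continues across $\ell$ from both sides, and the residue at $z'=z$ gives
\[
\sigma_{\mathrm{cw}}-\sigma_{\mathrm{ccw}}=-\sum_{\ell_\alpha=\ell}\dt(\alpha)\,\alpha\,X(z)e_\alpha.
\]
Pairing with $\mu$, exponentiating and comparing with \eqref{S} proves (iii).
\end{proof}

The \emph{frame} of $\nabla(Z)$ is $g(Z)=\lim_{z\to0}Y(z,Z)$.

\section{The conformal limit $R\to0$}\label{sec:limit}

\subsection{Statement}
We recall Stokes factors from \cite[Section 2]{BT1}, for a connection
\begin{equation}\label{form}
d-\Big(-\frac Z{t^2}+\frac{\tilde f}t\Big)dt,\qquad\tilde f(\m^j)\subset\m^{j+1}\ \text{ for all }j.
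\end{equation}
For a ray $r$ let $\mathbb H_r$ be the open half-plane centred on $r$. A \emph{canonical solution} is a flat section $\Psi_r$ on $\mathbb H_r$ with $\Psi_re^{-Z/t}\to1$ as $t\to0$. The connection has Stokes factors $S_\ell$ if there are canonical solutions for all but finitely many $r$, and for nearby rays on the two sides of a ray $\ell$ they satisfy $\Psi_{\mathrm{cw}}=\Psi_{\mathrm{ccw}}S_\ell$. Here $S_\ell=1$ if $\ell$ is not active. By its definition, $\nabla^{BTL}(-Z)$ acts on $\widehat\g$ as a connection \eqref{form}, with $\tilde f=\ad f$, whose Stokes factors are \eqref{S}.

\begin{theorem}\label{thm:limit}
In the coordinate $t=z/R$, the gauge transform of $\nabla(RZ)$ by $g(RZ)^{-1}$ has the form
\[
d-\Big(-\frac Z{t^2}+\frac{B_R}t+C_R\Big)dt.
\]
There is a derivation $\tilde f$ such that, in each $\g_{\leq k}$,
\begin{equation}\label{rate}
\|B_R-\tilde f\|+\|C_R\|\leq R^2M(R).
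\end{equation}
The limit as $R\to0$ is the unique connection of the form \eqref{form} with Stokes factors \eqref{S}. In particular it is the connection induced by $\nabla^{BTL}(-Z)$.
\end{theorem}

The proof occupies Sections \ref{sec:shape}--\ref{sec:stokes}.

\subsection{The rescaled connections}\label{sec:shape}
The gauged flat section is
\[
\Phi_R(t)=h_R(t)\,e^{Z/t+R^2t\bar Z},\qquad h_R(t)=g(RZ)^{-1}Y(Rt,RZ).
\]
By Lemma \ref{lem:RH} we have $h_R(0)=1$ and $\|h_R^{\pm1}\|\leq M(R)$, and $\Phi_R$ has the jumps $S_\ell$. These do not depend on $t$, so
\[
A_R=(\del_t\Phi_R)\Phi_R^{-1}=(\del_th_R)h_R^{-1}+h_R\Big(-\frac Z{t^2}+R^2\bar Z\Big)h_R^{-1}
\]
is holomorphic on $\C^*$. Since $\del_th_R=O(1/|t|)$, we have $t^2A_R\to-Z$ at $0$, while at $\infty$
\[
A_R\to C_R=R^2h_R(\infty)\bar Zh_R(\infty)^{-1}.
\]
Hence $A_R=-Z/t^2+B_R/t+C_R$, and $\|C_R\|\leq R^2M(R)$. The derivation $B_R$ maps $\m^j$ into $\m^{j+1}$, because $h_R$ is the identity on $\m^j/\m^{j+1}$.

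\subsection{Application of the Schwarz lemma}
The jumps do not depend on $R$ either. Therefore
\[
P_{R',R}=\Phi_{R'}\Phi_R^{-1}=h_{R'}\,e^{(R'^2-R^2)t\bar Z}\,h_R^{-1}
\]
is holomorphic on $\C^*$. It tends to $1$ at the origin, so it is entire. If $R/2\leq R'\leq R$, the middle factor is bounded on the disc $|t|\leq R^{-2}$ independently of $R$, so $\|P_{R',R}-1\|\leq M(R)$ there. By the Schwarz lemma
\[
\|P_{R',R}(t)-1\|\leq R^2M(R)|t|\qquad(|t|\leq R^{-2}).
\]
For arbitrary $R'\leq R$, write $P_{R',R}$ as a product of such ratios along $R,R/2,R/4,\dots,R'$. As $\sum_j4^{-j}M(2^{-j}R)$ is at most a constant times $M(R)$, we get
\begin{equation}\label{schwarz}
\|P_{R',R}(t)-1\|\leq e^{R^2M(R)|t|}-1\qquad(0<R'\leq R\leq 1,\ |t|\leq R^{-2}).
\end{equation}
Since $P_{R',1}=P_{R',R}P_{R,1}$, on every disc the functions $P_{R,1}$ are bounded and uniformly Cauchy as $R\to0$. They converge to an entire function $P$ with $P(0)=1$.

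The gauge transformation $P_{R',R}$ takes $A_R$ to $A_{R'}$. Comparing residues at the origin gives
\[
B_{R'}-B_R=[Z,\del_tP_{R',R}(0)].
\]
By \eqref{schwarz} this has norm at most $R^2M(R)$. So $B_R$ has a limit $\tilde f$, the estimate \eqref{rate} holds, and the limit connection has the form \eqref{form}.

\subsection{Identification of the limit}\label{sec:stokes}
The function $\Phi_0=\lim\Phi_R=P\Phi_1$ is a flat section of the limit connection, with jumps $S_\ell$. Moreover $\Phi_0e^{-Z/t}=Ph_1e^{t\bar Z}\to1$ as $t\to0$.

Let $r$ be an inactive ray. The continuation of $\Phi_0$ from $r$ to $t\in\mathbb H_r$ is $\Phi_0(t)S$, where $S$ is a product of the $S_\ell^{\pm1}$ for the active rays $\ell$ between $r$ and $t$. The angle between such an $\ell$ and $t$ is less than $\pi/2$ by a fixed amount. So $e^{Z(\alpha)/t}\to0$ as $t\to0$ whenever $\ell_\alpha=\ell$, and hence $e^{Z/t}Se^{-Z/t}\to1$. The continuation is thus a canonical solution, and the Stokes factors are the $S_\ell$.

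Take any other connection \eqref{form} with these Stokes factors, and let $f'$ be its residue. Its canonical solutions, restricted to sectors, form a flat section $\Psi$ with the same jumps as $\Phi_0$. So $Q=\Phi_0\Psi^{-1}$ is entire, $Q(0)=1$, and
\[
\del_tQ=-t^{-2}[Z,Q]+t^{-1}(\tilde fQ-Qf').
\]
Use the $\ell^1$ norm in which a monomial in $\m^j\setminus\m^{j+1}$ has length $\epsilon^j$. For small $\epsilon$ we have $\|\tilde f\|+\|f'\|<1/2$, and then $\|\del_tQ\|\leq\|Q\|/(2|t|)$ for large $t$. Thus $Q=O(|t|^{1/2})$. By Liouville's theorem $Q=1$, so $f'=\tilde f$. This proves Theorem \ref{thm:limit}.\qed

\begin{remark}[Nongeneric central charges]
For a fixed $\g_{\leq k}$, the constants in \eqref{rate} depend only on upper bounds for $\|Z\|$ and the $|\dt(\alpha)|$, and on a lower bound for $|Z(\alpha)|$ on active charges. They do not depend on the angles between the rays. In a continuous family of stability data these bounds hold locally uniformly, by the support property and because each $\dt(\alpha)$ locally takes finitely many values. At a nongeneric $Z$ the framed connection of \cite{FGS} and $\nabla^{BTL}$ are defined by continuous extension from the generic locus. So \eqref{rate} holds there too, with $\tilde f=\ad f$.
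\end{remark}

\begin{remark}[Symmetric case]
For a symmetric spectrum, \cite{FGS} replaces $e_\alpha$ in the Stokes factors by $\tau^{p(\alpha)}e_\alpha$, where $\tau$ is a formal variable and $p(\alpha)\geq\|\alpha\|$. These are positive data on $\Gamma\oplus\Z$, with $\tau=e_{(0,1)}$ and with $Z$ and the skew form pulled back from $\Gamma$. We never assumed that the active rays lie in a half-plane, so the proof covers this case.
\end{remark}

\section{The limit $R\to\infty$ and tropical curves}\label{sec:trop}

\subsection{Setup}
Let $\Gamma=\Z^2$, $\gamma=(1,0)$, $\eta=(0,1)$ and $\bra\alpha,\alpha'\ket=\kappa\,\alpha\wedge\alpha'$, where $\wedge$ is the determinant. Let $\U$ be the convex set of central charges for which $Z(\gamma)$ and $Z(\eta)$ lie in the open first quadrant. Let $U^\pm\subset\U$ be defined by $\pm\operatorname{Im}(Z(\gamma)/Z(\eta))>0$. Fix $z^*$ in the open second or fourth quadrant.

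In $U^+$ the active charges are the positive multiples of $\gamma$ and $\eta$, with $\dt(w\gamma)=\dt(w\eta)=1/w^2$. All weights $W_T$ below refer to $U^+$. If $W_T\ne0$, every edge of $T$ joins a multiple of $\gamma$ to a multiple of $\eta$.

A \emph{degree} $\w$ is an unordered collection of $n$ such charges. We list them as $\alpha_1,\dots,\alpha_n$, with $\alpha_i=w_i\gamma$ or $w_i\eta$, and put $\beta=\sum\alpha_i$. The group $\Aut(\w)$ consists of the permutations of $[n]=\{1,\dots,n\}$ preserving the list. The degree of a tree is the collection of its decorations. A \emph{labelling} of a tree of degree $\w$ is an identification of its vertex set with $[n]$ such that $i$ is decorated by $\alpha_i$. There are $|\Aut(\w)|$ labellings.

\subsection{Tropical curves as sequences of collisions}
Choose $c_1,\dots,c_n\in\R$. For nonempty $I\subset[n]$ put $\alpha_I=\sum_{i\in I}\alpha_i=(a_I,b_I)$, $m_I=a_I+b_I>0$, $c_I=\sum_{i\in I}c_i$, and
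\[
\dd_I=\{q\in\R^2:\alpha_I\wedge q=c_I\}.
\]
This is a line with direction $\alpha_I$. For disjoint $I,J$ we have
\begin{equation}\label{menelaus}
\dd_I\cap\dd_J\subset\dd_{I\cup J},
\end{equation}
which is the additivity behind the tropical Menelaus theorem \cite{Mi}.

Call $s=x+y$ the \emph{time} of a point $(x,y)$. At time $s$ the line $\dd_I$ has height $y_I(s)=(c_I+b_Is)/m_I$. If $I,J$ are disjoint and $\alpha_I\wedge\alpha_J\ne0$, then
\begin{equation}\label{time}
y_J(s)-y_I(s)=\frac{\alpha_I\wedge\alpha_J}{m_Im_J}(s-s_{IJ}),\qquad s_{IJ}=\frac{m_Jc_I-m_Ic_J}{\alpha_I\wedge\alpha_J}.
\end{equation}
The linear form $s_{IJ}$ involves exactly the $c_i$ with $i\in I\cup J$. So for $(c_i)$ outside finitely many hyperplanes the following holds, and we assume it from now on.
\begin{itemize}
\item[(G)] If $I,J$ are disjoint then $\dd_I\ne\dd_J$. If these lines meet, the time $s_{IJ}$ determines the set $I\cup J$.
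\end{itemize}

We recall the curves of \cite[Sections 2.1 and 2.3]{GPS}. A rational tropical curve is a trivalent tree, with positive integral weights on its edges, together with a proper map to $\R^2$ embedding each edge in a line of rational slope. At each vertex the three outgoing primitive directions, multiplied by their weights, must sum to zero. The multiplicity of the vertex is the absolute value of the determinant of any two of these vectors, and $\operatorname{Mult}(C)$ is the product over all vertices.

Let $\mathcal S$ be the set of isomorphism classes of curves with unbounded edges $E_1,\dots,E_n,E_{\mathrm{out}}$, where $E_i$ has weight $w_i$ and goes to infinity along $\dd_i=\dd_{\{i\}}$ in the direction $-\alpha_i$. For $n=1$ the only curve is $\dd_1$. By definition
\[
\Ntrop(\w)=\sum_{C\in\mathcal S}\operatorname{Mult}(C).
\]
This number is known to be independent of the general lines, but we will not use that fact.

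\begin{definition}
A \emph{history} is a sequence of partitions of $[n]$, starting with the partition into points. Each step merges two blocks $I,J$ with $\alpha_I\wedge\alpha_J\ne0$, and the times $s_{IJ}$ of successive steps are strictly increasing. There may be no steps at all. The history is \emph{complete} if it ends with a single block.
\end{definition}

\begin{lem}\label{lem:curves}
Complete histories are in bijection with $\mathcal S$. The multiplicity of the curve is the product of $|\alpha_I\wedge\alpha_J|$ over the steps of the history.
\end{lem}

\begin{proof}
Given a complete history, draw for each block $I$ the part of $\dd_I$ over the interval of time during which $I$ exists, with weight the divisibility of $\alpha_I$. By \eqref{menelaus} three pieces meet at each step, and $\alpha_I+\alpha_J=\alpha_{I\cup J}$ is the balancing condition. This gives a curve in $\mathcal S$ with the stated multiplicity.

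Conversely, orient a curve in $\mathcal S$ towards $E_{\mathrm{out}}$, and attach to each edge the set $I$ of ends lying upstream. We claim that the edge has weighted direction $\alpha_I$ and lies on $\dd_I$. This is true for the $E_i$, and it passes through each vertex by balancing and \eqref{menelaus}. Since $m_I>0$, time increases strictly along every edge. By (G), a vertex with incoming sets $I,J$ is a transverse intersection at time $s_{IJ}$, and distinct vertices have distinct times. Listing the vertices by time gives a complete history. The two constructions are inverse to each other.
\end{proof}

In the same way an incomplete history draws a disconnected curve, with one component for each final block.

Let $T$ be a rooted tree on $[n]$. We say that $T$ \emph{supports} a history $H$, and write $H\prec T$, if every block occurring in $H$ is connected in $T$. Each step then merges two blocks joined by exactly one edge of $T$. Name them $I,J$ so that this edge points from $I$ to $J$, and put
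\begin{equation}\label{sign}
\eps(T,H)=\prod_{\text{steps}}\sgn(\alpha_I\wedge\alpha_J).
\end{equation}
Let $T/H$ be the rooted tree obtained by contracting each final block $I$ to a vertex decorated by $\alpha_I$. By Lemma \ref{lem:curves} we may also write $C\prec T$ and $\eps(T,C)$ for $C\in\mathcal S$.

\subsection{Expansion across the wall}\label{sec:expansion}
We write $G_\beta$ for the integral of the single vertex decorated by $\beta$.

\begin{thmA}
Let $T$ be a labelled tree of degree $\w$ with $W_T\ne0$, and let $Z^\pm\in U^\pm$.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{expansion}
G_T(z^*,RZ^+)=\sum_{H\prec T}\eps(T,H)\,G_{T/H}(z^*,RZ^-)+O(|Z^+-Z^-|),
\end{equation}
uniformly for $Z^\pm$ in a compact subset of $\U$ and $R$ bounded away from $0$.
\item[(ii)] The single-vertex terms are $\eps(T,C)\,G_\beta(z^*,RZ^-)$, one for each curve $C\in\mathcal S$ supported by $T$. As $R\to\infty$,
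\begin{equation}\label{laplace}
G_\beta(z^*,RZ)\sim\rho\Big(z^*,-\frac{Z(\beta)}{|Z(\beta)|}\Big)\sqrt{\frac\pi{R|Z(\beta)|}}\;e^{-2R|Z(\beta)|}\,e_\beta,
\end{equation}
uniformly on compact subsets of $\U$, and so uniformly up to the wall.
\item[(iii)] For fixed $Z^-$, a term whose decorations are not all proportional to $\beta$ is exponentially smaller than $G_\beta$ as $R\to\infty$. If $\beta$ is primitive, this applies to every term with more than one vertex.
\end{enumerate}
\end{thmA}

\begin{proof}
(i) Fix an increasing homeomorphism $\chi\colon\R\to(0,\pi/2)$. At time $s$, give the subset $I$ the ray
\[
\lambda_I(s)=-e^{i\chi(y_I(s))}\R_{>0}.
\]
Let $Z\in\U$ be arbitrary. Let $\mathcal P$ be a partition of $T$ into connected blocks, with contracted tree $T/\mathcal P$. All the rays $\lambda_I(s)$ and $\ell_{\alpha_I}(Z)$ lie in the open third quadrant. So $\lambda(s)$ is an admissible contour for $T/\mathcal P$, except at the times $s_{IJ}$ of adjacent blocks. By (G) these times are distinct. Put
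\[
F_{\mathcal P}(s)=I_{T/\mathcal P}(z^*,RZ;\lambda(s)).
\]

By Lemma \ref{lem:move}(i) this is a step function of $s$. Let $I\to J$ be an edge of $T/\mathcal P$. By \eqref{time}, at time $s_{IJ}$ the ray $\lambda_J$ crosses $\lambda_I$, counterclockwise if $\alpha_I\wedge\alpha_J>0$ and clockwise if $\alpha_I\wedge\alpha_J<0$. To compute the jump we may freeze all rays but $\lambda_J$ at time $s_{IJ}$ and apply Lemma \ref{lem:move}(ii). Adding up the jumps after time $s$ gives
\begin{equation}\label{recursion}
F_{\mathcal P}(s)=F_{\mathcal P}(+\infty)+\sum_{I\to J,\ s_{IJ}>s}\sgn(\alpha_I\wedge\alpha_J)\,F_{\mathcal P_{IJ}}(s_{IJ}),
\end{equation}
where $\mathcal P_{IJ}$ is obtained by merging $I$ and $J$. The last terms are defined, because by (G) no two blocks of $\mathcal P_{IJ}$ meet at time $s_{IJ}$.

Let $G_T^+(z^*,RZ)$ be the value at $s=-\infty$ for the partition into points. Iterating \eqref{recursion} gives, for every $Z\in\U$,
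\begin{equation}\label{exact}
G_T^+(z^*,RZ)=\sum_{H\prec T}\eps(T,H)\,I_{T/H}(z^*,RZ;\lambda(s)),\qquad s\gg0.
\end{equation}

We now identify the two sides. The slope of $y_I$ is $b_I/m_I$. For $s\ll0$ the rays of the multiples of $\gamma$ therefore lie counterclockwise from those of the multiples of $\eta$, as they do for $Z^+$. Interpolating the angles linearly, Lemma \ref{lem:move}(i) gives $G_T^+(z^*,RZ^+)=G_T(z^*,RZ^+)$.

For $s\gg0$, blocks with nonproportional charges are ordered by $b_I/m_I$, which is the order of their rays $\ell_{\alpha_I}(Z^-)$. So the linear interpolation from $\lambda(s)$ to these rays is admissible, except possibly at its endpoint. Hence for $Z=Z^-$ the integral on the right of \eqref{exact} is $G_{T/H}(z^*,RZ^-)$. When adjacent blocks have proportional charges it is the boundary value specified by the order of their parallel lines.

The error in \eqref{expansion} is thus $G_T^+(z^*,RZ^+)-G_T^+(z^*,RZ^-)$. The contour defining $G_T^+$ does not depend on $Z$. Differentiating in $Z$ under the integral produces factors $O(R(|z_v|+|z_v|^{-1}))$, which are absorbed by half of the exponential decay. So the derivative is bounded on compact convex subsets of $\U$, uniformly for $R$ away from $0$, and (i) follows.

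(ii) The tree $T/H$ has one vertex exactly when $H$ is complete, so the first claim is Lemma \ref{lem:curves}. With $\omega=Z(\beta)/|Z(\beta)|$ we have
\[
G_\beta(z^*,RZ)=e_\beta\int_\R\rho(z^*,-\omega e^u)\,e^{-2R|Z(\beta)|\cosh u}du.
\]
Laplace's method gives \eqref{laplace}. The leading coefficient is nonzero because $z^*\ne\omega$.

(iii) The interpolation in (i) provides admissible contours for $G_{T/H}$ arbitrarily close to the rays $\ell_{\alpha_I}(Z^-)$. By \eqref{bound}, for every small $\psi>0$,
\[
G_{T/H}(z^*,RZ^-)=O\Big(\exp\big(-2R\cos\psi\sum_I|Z^-(\alpha_I)|\big)\Big).
\]
If the $\alpha_I$ are not all proportional then $\sum_I|Z^-(\alpha_I)|>|Z^-(\beta)|$, since $Z^-\colon\R^2\to\C$ is injective. It remains to take $\psi$ small. Finally, a primitive $\beta$ is not a sum of two or more positively proportional lattice vectors.
\end{proof}

\begin{remark}\label{rem:intrinsic}
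For primitive $\beta$, equation \eqref{exact} and parts (ii) and (iii) give
\[
\sum_{C\prec T}\eps(T,C)=\lim_{R\to\infty}\frac{G_T^+(z^*,RZ^-)}{G_\beta(z^*,RZ^-)}.
\]
The numerator is the integral along the rays of $Z^+$ with the integrand of $RZ^-$. So the signed number of single-vertex terms depends only on $T$, and not on the labelling or the lines. Any other way of moving the contours to the rays of $Z^-$ within the third quadrant gives an identity like \eqref{exact}, again valid for every integrand, and hence the same number. In particular our sum equals the sum $\sum_i\eps(C_i(T))$ produced by the procedure of \cite[Section 5.2]{FGS}.
\end{remark}

\subsection{Summing over trees}\label{sec:count}
For a tree $T$ of degree $\w$, let $N_T$ be the average of $\sum_{C\prec T}\eps(T,C)$ over the labellings of $T$. If $\beta$ is primitive and $W_T\ne0$, all labellings give the same value, by Remark \ref{rem:intrinsic}.

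\begin{thmB}
For every degree $\w$ with $n$ parts,
\[
\sum_{\deg(T)=\w}W_TN_T=c_\w\,\Ntrop(\w),\qquad c_\w=\frac{\kappa^{n-1}}{|\Aut(\w)|}\Big(\prod_{i=1}^n\frac1{w_i^2}\Big)\beta.
\]
\end{thmB}

\begin{proof}
A rooted tree on $[n]$ arises from exactly $|\Aut(T)|$ labellings of its isomorphism class $T$. So by \eqref{W} the left hand side is
\begin{equation}\label{labelled}
\frac{\kappa^{n-1}}{|\Aut(\w)|\prod_iw_i^2}\ \sum_{C\in\mathcal S}\ \sum_{r=1}^n\alpha_r\sum_{T}\eps(T,C)\prod_{i\to j}\alpha_i\wedge\alpha_j,
\end{equation}
where the inner sum runs over the trees on $[n]$ which support $C$, rooted at $r$.

Fix $C$ and $r$. A tree supporting $C$ has one edge between $I$ and $J$ for each of the $n-1$ steps $\{I,J\}$ of the history, and these are all its edges. Conversely, choose $i\in I$ and $j\in J$ arbitrarily at each step and join them. By induction every block spans a tree, so we obtain a tree supporting $C$. The inner sum is therefore a sum over independent choices, one for each step.

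By \eqref{sign}, a step and its edge together contribute $\sgn(\alpha_I\wedge\alpha_J)\,\alpha_i\wedge\alpha_j$. This is unchanged when $(I,i)$ and $(J,j)$ are exchanged, so the direction of the edge plays no role. The inner sum equals
\[
\prod_{\text{steps}}\sgn(\alpha_I\wedge\alpha_J)\sum_{i\in I,\,j\in J}\alpha_i\wedge\alpha_j=\prod_{\text{steps}}|\alpha_I\wedge\alpha_J|=\operatorname{Mult}(C).
\]
Summing over $r$ and $C$ in \eqref{labelled} gives $c_\w\Ntrop(\w)$.
\end{proof}

\subsection{Examples}
In both examples $\alpha_1=\alpha_2=\gamma$ and $\alpha_3=\eta$. The lines $\dd_1,\dots,\dd_4$ are a small general perturbation of $y=0$, $y=1$, $x=0$, $x=3$. We record a curve by bracketing its mergers.

\begin{example}
Let $\alpha_4=2\eta$. There are three curves, $((13)2)4$, $(13)(24)$ and $(23)(14)$. Their multiplicities are $4$, $2$ and $2$, so $\Ntrop(\w)=8$. The tree $1\to3\to2\to4$ supports the first two, with signs $-1$ and $+1$. These are the two combinatorial types found for $\gamma\to\eta\to\gamma\to2\eta$ in \cite[Section 5.5]{FGS}. The other labelling, $2\to3\to1\to4$, supports the first and the third, again with signs $-1$ and $+1$. The signed counts agree, as Remark \ref{rem:intrinsic} requires.
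\end{example}

\begin{example}\label{ex:nonprim}
Let $\alpha_4=\eta$, so that $\beta=2\gamma+2\eta$. The only curve is $((13)2)4$. The tree $1\to3\to2\to4$ supports it with sign $-1$, while $1\to4\to2\to3$ does not support it. These are two labellings of the same tree $\gamma\to\eta\to\gamma\to\eta$. So one function $G_T^+$ has two expansions \eqref{exact} with different coefficients of $G_\beta$. Hence the remaining terms cannot all be of lower order than $G_\beta$. For nonprimitive $\beta$, disconnected curves with parallel outgoing ends can therefore contribute at leading order, and the signed count can depend on the labelling.
\end{example}

\end{document}
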